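\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}
\title{Absence of critical regions for all spherically symmetric states
of a Bose gas in a spherical trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the spherically symmetric solutions of the repulsive
Gross--Pitaevskii equation in a three-dimensional harmonic trap. We prove that,
for every number of atoms $N$ and every $k\geq0$, there is exactly one state
with $k$ nodes, and that its linearized radial problem is never singular.
The root-mean-square radius of the cloud obeys $0<d\ln\bar R/d\ln N<2$ for all
$k$ and $N$, with $2$ replaced by $1/5$ for the ground state. Thus the critical
regions proposed earlier for the ground state occur on no spherically symmetric
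branch. The determinant that suggested them has spurious zeros, which become
dense as the basis grows.
\end{abstract}

\maketitle

\section{Introduction}
A dilute Bose--Einstein condensate in a trap is described by the
Gross--Pitaevskii (GP) equation \cite{dgps}. Since this equation is nonlinear,
its solutions could in principle merge, split, or change abruptly when the
number of atoms or the trap frequency is varied. Tomchenko \cite{tom} looked for
such an effect in a spherical trap. He linearized the equation about the
Thomas--Fermi profile, neglected the tail of the wave function, and found
numerically a sequence of parameter values at which the determinant of the
linear system vanishes. He suggested that the cloud changes its size strongly
near these values and may even acquire nodes. Whether the effect survives when
the tail is included was left open.

Much is known rigorously about the ground state. Lieb, Seiringer, and Yngvason
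\cite{lsy} proved that it is unique, positive, and log-concave, and that it has
the Thomas--Fermi limit. The boundary layer and the linearized operator in this
limit were analyzed in Refs.~\onlinecite{im,gp,ks}. These results already speak
against critical points of the ground state itself.

They do not cover the states with nodes, which consist of concentric shells.
Radial solutions with a prescribed number of nodes in a harmonic trap were
constructed in Ref.~\onlinecite{selem}. Shell states and their planar analogs
were studied numerically in Refs.~\onlinecite{carr,herring,wang}; in
particular, Wang \textit{et al.} \cite{wang} found that the number of atoms
grows with the chemical potential along the one-node branch. Uniqueness of nodal
states has been proved only recently, and for attractive nonlinearities. Without
a trap this was done by Cohen, Li, and Schlag \cite{cls} for up to twenty nodes
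and by Tang \cite{tang} in general. In a harmonic trap it was done by Chen and
Wang \cite{chen} at zero chemical potential. These theorems fix the chemical
potential. If the number of atoms is fixed instead, one also needs the norm to be
monotone along the branch. This is known for various positive solutions
\cite{hs} and for one-node solutions on a segment \cite{dg}. We know of no proof
of either property for the nodal states of a repulsive gas in a spherical trap.

In the present work we prove both properties, for every number of nodes and every
strength of the repulsion. We also bound the response of the cloud uniformly in
the number of nodes. The tail is treated exactly, and no numerical calculation is
used.

We call a value of the parameters a \textit{critical point} of a given state if
the exact linearized radial equation, together with the linearized
normalization, has a nonzero solution. This is the exact counterpart of the
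vanishing determinant of Ref.~\onlinecite{tom}.

\section{Absence of the critical points}
For $N$ atoms of mass $m$ with scattering length $a>0$, the stationary GP
equation is
\begin{equation}
E\Psi=-\frac{\hbar^2}{2m}\triangle\Psi+\frac{m\omega^2r^2}{2}\Psi
+\frac{4\pi\hbar^2aN}{m}|\Psi|^2\Psi,
\label{gp0}
\end{equation}
with $\int|\Psi|^2d^3r=1$. We measure $r$ in units of
$a_{ho}=\sqrt{\hbar/m\omega}$ and put $E=\mu\hbar\omega/2$ and
$u=(8\pi Na\,a_{ho}^2)^{1/2}\Psi$. A spherically symmetric solution is
determined by its value at $r=0$, so it is real up to a constant phase. We
obtain
\begin{equation}
-\triangle u+r^2u+u^3=\mu u,
\label{gp}
\end{equation}
\begin{equation}
M\equiv\int u^2=\frac{8\pi Na}{a_{ho}}=\frac{8\pi}{15}p^5,
\label{norm}
\end{equation}
where $p=(15Na/a_{ho})^{1/5}$ is the dimensionless Thomas--Fermi radius.
Integrals without limits are taken over $\mathbb R^3$,
$\langle f,g\rangle=\int fg$, and a prime means $d/dr$. We denote
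\begin{equation}
K=\int u'^2,\quad U=\int r^2u^2,\quad Q=\int u^4,
\end{equation}
and $\bar R^2=U/M$. Solutions are sought in the space $\mathcal H$ of real radial
functions with $K+U<\infty$. They are smooth by elliptic regularity. A node is a
zero of $u(r)$ in $(0,\infty)$.

A critical point is a value of $p$ at which the system
\begin{equation}
L\phi=\varepsilon u,\qquad \langle u,\phi\rangle=0,
\label{lin}
\end{equation}
\begin{equation}
L=-\triangle+r^2+3u^2-\mu,
\end{equation}
has a nonzero solution $(\phi,\varepsilon)\in\mathcal H\times\mathbb R$.

\begin{theorem}
Let $k\geq0$ be an integer.

(i) Equation (\ref{gp}) has a nonzero radial solution with exactly $k$ nodes if
and only if $\mu>4k+3$. This solution is unique up to sign and is analytic in
$\mu$. On radial functions, $L$ has exactly $k$ negative eigenvalues and no zero
eigenvalue.

(ii) Along this branch,
\begin{equation}
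\mu^2\frac{dM}{d\mu}\geq\frac{4}{15}K+\frac{159}{40}Q>\frac{2}{15}\mu M.
\label{slope}
\end{equation}
For every $p>0$ there is exactly one normalized spherically symmetric state with
$k$ nodes, up to a phase. It is analytic in $p$, and no $p>0$ is a critical
point.

(iii) At fixed $a$ and $\omega$, for all $N>0$,
\begin{equation}
0<\frac{d\ln\bar R}{d\ln N}<2.
\label{size}
\end{equation}
For $k=0$, moreover,
\begin{equation}
0<\frac{d\ln\bar R}{d\ln N}<\frac15,\qquad
0<\frac{d\ln\mu}{d\ln N}<\frac25.
\label{size0}
\end{equation}
\end{theorem}

The proof is organized as follows. We first establish two inequalities for the
nodeless solution $\eta$ with the same $\mu$. The derivative of $u/\eta$ then
gives all the negative directions of $L$, which yields (i). The main step is
(\ref{slope}). We reduce it to the positivity of an explicit $3\times3$ matrix.

\subsection{The nodeless solution}
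Let $\lambda_0(u)<\lambda_1(u)<\ldots$ be the radial eigenvalues of
$-\triangle+r^2+u^2$. They are simple and depend continuously on $u\in L^4$. We
have $\lambda_j(0)=4j+3$, and $\lambda_j(u)>4j+3$ for $u\not\equiv0$. By Sturm's
oscillation theorem, a nonzero solution of (\ref{gp}) has $k$ nodes if and only
if
\begin{equation}
\mu=\lambda_k(u).
\label{sturm}
\end{equation}
In particular, $\mu>4k+3$ is necessary.

For $\mu>3$, minimization of $K+U-\mu M+Q/2$ over $\mathcal H$ gives a positive
solution $\eta$ of (\ref{gp}). Let us set
\begin{equation}
y=-\frac{\eta'}{\eta},\qquad z=\frac yr,\qquad \delta=rz'=y'-z .
\end{equation}
The function $z$ is smooth at the origin. Equation (\ref{gp}) for $\eta$ takes
the form
\begin{equation}
D\equiv\mu-r^2-\eta^2=y'+\frac{2y}{r}-y^2=3z+\delta-y^2.
\label{ric}
\end{equation}

\begin{lemma}\label{l1}
For all $r>0$,
\begin{equation}
0<z(0)\leq z\leq1,\qquad 0\leq\delta\leq y^2+\sqrt2\,y\eta .
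\label{eta}
\end{equation}
\end{lemma}

The inequality $\delta\geq0$ refines the log-concavity proved in
Ref.~\onlinecite{lsy}. The upper bound on $\delta$ is an analog of Modica's
gradient bound \cite{modica}.

\begin{proof}
We use the following observation twice. Let $J(0)=0$ and $J'=w\Phi$ with $w>0$
for $r>0$, and let $\Phi$ decrease on every interval where $J<0$. If $J$ is
negative somewhere, then it is negative and decreasing from there to infinity.
Indeed, consider a maximal interval where $J<0$. The function $\Phi$ is negative
at points arbitrarily close to its left end. Hence it is negative on the whole
interval, and $J$ cannot return to zero.

First take $J=-r^2\eta'$, for which $J'=r^2\eta D$. Where $J<0$, $\eta$
increases and $D$ decreases. Since $\eta$ cannot increase up to infinity, we get
$\eta'\leq0$, that is, $z\geq0$.

Differentiation of (\ref{ric}) gives
\begin{equation}
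(r^4\eta^2z')'=2r^4\eta^2(z^2+z\eta^2-1).
\label{zeq}
\end{equation}
Take $J=r^4\eta^2z'$. Where $J<0$, the last factor in (\ref{zeq}) decreases. So
a negative value of $J$ would give $z'\leq-C/(r^4\eta^2)$ for large $r$, with
$C>0$. Since $\int_0^\infty r^4\eta^2dr<\infty$, the function $1/(r^4\eta^2)$ is
not integrable at infinity, and $z$ would become negative. Thus $z'\geq0$. Also
$z(0)>0$, because otherwise (\ref{zeq}) gives $z'<0$ near the origin.

If $z>1$ somewhere, then $y\geq(1+\epsilon)r$ from there on, with $\epsilon>0$.
Equation (\ref{ric}) then gives $y'\geq Cy^2$ for large $r$, and $y$ blows up at
a finite radius. Hence $z\leq1$.

Finally, let
\[
G=\delta-y^2-\sqrt2\,y\eta=D-3z-\sqrt2\,y\eta .
\]
We have $D'=-2r+2y\eta^2$ and $(y\eta)'=\eta(z+G+\sqrt2\,y\eta)$. Therefore
\[
G'+\sqrt2\,\eta G=-2r-3\delta/r-\sqrt2\,\eta z<0 .
\]
Since $G(0)=0$, we obtain $G<0$.
\end{proof}

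\subsection{Uniqueness at a given chemical potential}
Let $u$ be a solution with $k$ nodes. We divide it by the nodeless solution, a
device due to Lassoued and Mironescu \cite{lm} and used for trapped condensates
in Refs.~\onlinecite{im,cpk}. Put $v=u/\eta$ and $\xi=v'$. Then
\begin{equation}
(r^2\eta^2\xi)'=-r^2\eta^4v(1-v^2),
\label{vdiv}
\end{equation}
or, equivalently,
\begin{equation}
\xi'+\alpha\xi+\eta^2v(1-v^2)=0,\qquad \alpha=\frac2r-2y.
\label{veq}
\end{equation}

The function $r^2\eta^2\xi=r^2(\eta u'-u\eta')$ and its derivative are integrable
on $(0,\infty)$, so it vanishes at infinity. It also vanishes at $r=0$. On a
maximal interval where $v>1$, it would be nonnegative at the left end,
nonpositive at the right end, and strictly increasing by (\ref{vdiv}). This is
impossible. The same argument applies to $-v$, so $|v|\leq1$. (This is the usual
comparison argument \cite{bo}.) Interchanging two positive solutions, we see that
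$u=\pm\eta$ for $k=0$.

By Lemma~\ref{l1}, $\eta(x)\leq\eta(r)e^{-z(0)(x^2-r^2)/2}$ for $x\geq r$.
Integrating (\ref{vdiv}) from $r$ to infinity, we get $|\xi|\leq C\eta^2$ for
$r\geq1$. Hence $u$, $u'$, $u''$, $\xi$, and $\xi'$ have Gaussian decay, while
$y$, $y'$, and $D$ grow at most polynomially. Also $\xi=O(r)$ at the origin.
These facts justify all the integrations by parts below.

Let us differentiate (\ref{veq}). In the term $-2y\eta^2v(1-v^2)$ which arises,
we use (\ref{veq}) once more. This gives
\[
\triangle\xi+(\alpha'+2y\alpha+\eta^2-3u^2)\xi=0 .
\]
Thus $L\xi=(\alpha'+2y\alpha-D)\xi$. With the help of (\ref{ric}), we find
\begin{equation}
L\xi=-\kappa\xi,\qquad \kappa=\frac{2}{r^2}+z+3y^2+3\delta>0 .
\label{key}
\end{equation}

Let $k\geq1$. By Rolle's theorem, we can choose a zero of $\xi$ between each two
consecutive nodes of $u$. These $k-1$ points divide $(0,\infty)$ into intervals
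$I_1,\ldots,I_k$. Each $I_j$ contains a node of $u$, at which $\xi\neq0$. Let
$\sigma$ be bounded and Lipschitz on each $I_j$, with jumps allowed between the
intervals. Since $\xi$ vanishes at the jumps, $\sigma\xi\in\mathcal H$.
Equation (\ref{key}) yields
\begin{equation}
\langle\sigma\xi,L\sigma\xi\rangle=\int(\sigma'^2-\kappa\sigma^2)\xi^2,
\label{form}
\end{equation}
where $\sigma'$ is taken inside the intervals. Therefore $L$ is negative definite
on the $k$-dimensional space $\mathcal N$ of the functions $\sigma\xi$ with
$\sigma$ constant on each $I_j$. For $k=0$ we have $\xi=0$ and set
$\mathcal N=\{0\}$.

On the other hand, $L$ is obtained from $-\triangle+r^2+u^2-\mu$ by adding
$2u^2$, which is positive almost everywhere. By (\ref{sturm}) and the min-max
principle, the $(k+1)$th eigenvalue of $L$ is strictly positive. Hence $L$ has
exactly $k$ negative radial eigenvalues and is invertible.

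We now count the solutions with $k$ nodes. By the analytic implicit function
theorem, each of them continues uniquely and analytically in $\mu$. By
(\ref{sturm}), the number of nodes is preserved. Multiplying (\ref{gp}) by $u$
and integrating, we have
\begin{equation}
K+U+Q=\mu M .
\label{en}
\end{equation}
Consequently,
\[
K+\frac U2+Q=\int\Big(\mu-\frac{r^2}{2}\Big)u^2
\leq Q+\frac14\int\Big(\mu-\frac{r^2}{2}\Big)_+^2 .
\]
So the solutions are bounded in $\mathcal H$ when $\mu$ is bounded. They form a
precompact set, because $u=(-\triangle+r^2)^{-1}(\mu u-u^3)$ and $\mathcal H$ is
compactly embedded in $L^2\cap L^4$. A limit of solutions with $k$ nodes
satisfies (\ref{sturm}). Thus either it has $k$ nodes and $\mu>4k+3$, or it is
zero and $\mu=4k+3$. It follows that the number of solutions with $k$ nodes is
finite and constant on $(4k+3,\infty)$, and that all of them tend to zero as
$\mu\to4k+3$.

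The oscillator level $4k+3$ is simple in $\mathcal H$. Let $\psi_k$ be its
normalized eigenfunction. By the Crandall--Rabinowitz theorem \cite{cr}, the
nonzero solutions near $(\mu,u)=(4k+3,0)$ form a single smooth curve,
\[
u=t\psi_k+O(t^3),\quad \mu=4k+3+t^2\!\int\psi_k^4+O(t^4).
\]
They have $k$ nodes by (\ref{sturm}). For each $\mu$ slightly above $4k+3$ there
are exactly two of them, $u$ and $-u$. This proves (i).

\subsection{Monotonicity of the number of atoms}
Differentiation of (\ref{gp}) gives $L\,\partial_\mu u=u$. Hence
\begin{equation}
\dot M\equiv\frac{dM}{d\mu}=2\langle u,L^{-1}u\rangle .
\label{vk}
\end{equation}
This is the familiar slope of the Vakhitov--Kolokolov criterion \cite{vk}. Its
sign is not evident for $k\geq1$, since $L$ has $k$ negative eigenvalues.

It is convenient to replace $u$ in (\ref{vk}) by $f=(\mu-r^2)u$. Let $S=u+ru'$.
Equation (\ref{gp}) implies
\begin{equation}
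Lu=2u^3,\qquad LS=(2\mu-4r^2)u .
\label{LS}
\end{equation}
Integration by parts gives $\langle u,S\rangle=-M/2$,
$\langle r^2u,S\rangle=-3U/2$, and $\langle u^3,S\rangle=Q/4$. From
$\langle u,LS\rangle=\langle Lu,S\rangle$ and (\ref{en}), we obtain the virial
relations
\begin{equation}
\mu M=2U+\frac Q4=2K+\frac74Q,\qquad U=K+\frac34Q .
\label{vir}
\end{equation}
Since $f=\mu u/2+LS/4$, we find
\begin{align}
\langle f,L^{-1}f\rangle
&=\frac{\mu^2}{8}\dot M+\frac\mu4\langle u,S\rangle
+\frac1{16}\langle S,LS\rangle\nonumber\\
&=\frac{\mu^2}{8}\dot M-\frac{3}{64}Q .
\label{fLf}
\end{align}
Thus the first inequality in (\ref{slope}) is equivalent to the following
statement. The second one follows from (\ref{vir}).

\begin{lemma}\label{l2}
For every $k\geq0$ and $\mu>4k+3$,
\begin{equation}
\langle f,L^{-1}f\rangle\geq\frac{K}{30}+\frac{9Q}{20}.
\label{main}
\end{equation}
\end{lemma}

\begin{proof}
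\textit{Step 1: the trial function.} For any $\phi\in\mathcal H$, put
$\chi=\phi-L^{-1}f$. Then
\begin{equation}
\langle f,L^{-1}f\rangle=2\langle f,\phi\rangle-\langle\phi,L\phi\rangle
+\langle\chi,L\chi\rangle .
\label{dual}
\end{equation}
We take
\begin{equation}
\phi=\frac u2+Z,\quad Z=\sigma\xi,\quad
\sigma=c_j+\frac12\int_0^r\!\eta\,dr\ \ \mbox{on }I_j .
\end{equation}
(For $k=0$, $Z=0$.) The form of $L$ is negative definite on $\mathcal N$, so the
constants $c_j$ can be chosen to make $\langle\chi,Ln\rangle=0$ for all
$n\in\mathcal N$. Then $\langle\chi,L\chi\rangle\geq0$, since otherwise $L$ would
have $k+1$ negative eigenvalues. We drop this term from (\ref{dual}). Using
$Lu=2u^3$ and $\langle f,u\rangle=K+Q$, we get
\begin{equation}
\langle f,L^{-1}f\rangle\geq K+\frac Q2+2\langle f-u^3,Z\rangle
-\langle Z,LZ\rangle .
\label{st1}
\end{equation}

Let $X=\eta\xi=u'+yu$. As $\sigma'=\eta/2$, relation (\ref{form}) becomes
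\[
\langle Z,LZ\rangle=\int\Big(\frac{X^2}{4}-\kappa Z^2\Big).
\]
By (\ref{ric}) and (\ref{veq}),
\[
f-u^3=Du+\eta^3v(1-v^2)=Du-\eta(\xi'+\alpha\xi).
\]
Integration by parts on each $I_j$ gives
\begin{align*}
-2\int\sigma\eta\,\xi(\xi'+\alpha\xi)
&=\int\Big[\frac{(r^2\sigma\eta)'}{r^2}-2\alpha\sigma\eta\Big]\xi^2\\
&=\int\Big[\frac{X^2}{2}+\Big(3y-\frac2r\Big)XZ\Big].
\end{align*}
Hence (\ref{st1}) takes the form
\begin{align}
\langle f,L^{-1}f\rangle\geq K+\frac Q2
+\int\Big[&\frac{X^2}{4}+\Big(3y-\frac2r\Big)XZ\nonumber\\
&+2DuZ+\kappa Z^2\Big].
\label{st2}
\end{align}
From now on, $Z$ is treated as an arbitrary function. So we do not need to know
the constants $c_j$ or the positions of the nodes.

\textit{Step 2: reduction to a matrix.} We use three identities:
\begin{gather}
K=\int(X-yu)^2,\qquad Q=\int(\eta^2u^2-X^2),\label{id1}\\
\int\Big[2hu(X-yu)+\Big(h'+\frac{2h}{r}\Big)u^2\Big]=0 .\label{id2}
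\end{gather}
The formula for $Q$ follows from (\ref{vdiv}) after multiplication by $v$. The
integrand of (\ref{id2}) is $(r^2hu^2)'/r^2$. We choose the continuous function
\begin{equation}
h=\min\Big\{\frac y3,\ \frac4{15}\Big(y+\frac3r\Big)\Big\}.
\end{equation}
It is locally Lipschitz, and $h=y/3$ exactly when $ry\leq12$.

In (\ref{st2}), we set aside $K/30+9Q/20$, express the remaining $29K/30+Q/20$
by (\ref{id1}), and add (\ref{id2}). Let us introduce
\begin{equation}
q=\frac1{ry},\qquad s=\frac{\delta}{y^2},\qquad e=\frac\eta y .
\end{equation}
The result is
\begin{equation}
\langle f,L^{-1}f\rangle\geq\frac K{30}+\frac{9Q}{20}+\int V^TPV,
\end{equation}
where $V=(X,yu,yZ)^T$ and
\begin{equation}
P=\begin{pmatrix}
\frac76&-b&\frac32-q\\[2pt]
-b&c&3q+s-1\\[2pt]
\frac32-q&\ 3q+s-1\ &2q^2+q+3+3s
\end{pmatrix},
\end{equation}
\[
b=\frac{29}{30}-\frac hy,\qquad
c=\frac{29}{30}-\frac{2h}{y}+\frac{h'+2h/r}{y^2}+\frac{e^2}{20}.
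\]
By Lemma~\ref{l1}, $q>0$ and $0\leq s\leq1+\sqrt2\,e$. It remains to show that
$P\geq0$ under these conditions. Below, $\Delta_2$ and $\Delta_3$ denote the
leading principal minors of orders two and three. We also use the positive
semidefinite matrix
\[
P_0=\begin{pmatrix}0&0&0\\0&1/3&1\\0&1&3\end{pmatrix}.
\]

\textit{Step 3: the region $q\geq1/12$.} Here $h=y/3$, so
\[
b=\frac{19}{30},\qquad c=\frac3{10}+q+\frac s3+\frac{e^2}{20}.
\]
The terms with $s$ form the matrix $sP_0$, and the term with $e^2$ is
nonnegative. It is therefore enough to consider $s=e=0$. In this case
\begin{gather*}
450\,\Delta_2=525q-23>0,\\
1800\,\Delta_3=qT(q)-171,\\
T(q)=2400q^2-5284q+3838 .
\end{gather*}
For all $q$ we have $T\geq3838-5284^2/9600>929$. Hence $qT>185$ for $q\geq1/5$.
For $1/12\leq q\leq1/5$, we have $T>3838-5284/5>2781$, and $qT>231$. Thus
$\Delta_3>0$ and $P>0$.

\textit{Step 4: the region $q<1/12$.} Here
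\[
b=\frac7{10}-\frac{4q}5,\quad
c=\frac{13}{30}-\frac{4q}5+\frac{4s}{15}+\frac{4q^2}{5}+\frac{e^2}{20}.
\]
Let $\tilde P(q,s)$ be the matrix $P$ without the nonnegative diagonal terms
$4q^2/5$, $2q^2$, and $e^2/20$. Then $P\geq\tilde P(q,s)$. If $s>5/3$, then
\[
e^2\geq\frac{(s-1)^2}{2}
=\frac43\Big(s-\frac53\Big)+\frac12\Big(s-\frac73\Big)^2 .
\]
So $e^2/20\geq(s-5/3)/15$, and in this case
\[
P\geq\tilde P(q,5/3)+(s-5/3)P_0 .
\]
It suffices, therefore, to check $\tilde P$ on the rectangle $0\leq q\leq1/12$,
$0\leq s\leq5/3$. Since $\tilde P$ is affine in $(q,s)$, we need only the four
corners:
\[
\begin{array}{cc|cc|cc}
q&s&b&\tilde P_{22}&\Delta_2&\Delta_3\\ \hline
0&0&7/10&13/30&7/450&1/200\\
0&5/3&7/10&79/90&721/1350&2047/5400\\
1/12&0&19/30&11/30&2/75&97/2700\\
1/12&5/3&19/30&73/90&368/675&623/4050
\end{array}
\]
All these minors are positive. This proves (\ref{main}).
\end{proof}

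We have proved (\ref{slope}), so $M(\mu)$ is strictly increasing. It tends to
zero as $\mu\to4k+3$. Using the first $k+1$ radial oscillator functions as trial
functions in (\ref{sturm}), we get $\mu\leq4k+3+C_kM$. Hence $M\to\infty$ as
$\mu\to\infty$. Thus $M(\mu)$ maps $(4k+3,\infty)$ one-to-one onto $(0,\infty)$
and has an analytic inverse.

If $(\phi,\varepsilon)$ solves (\ref{lin}), then $\phi=\varepsilon L^{-1}u$ and
$0=\langle u,\phi\rangle=\varepsilon\dot M/2$. So $\varepsilon=0$ and $\phi=0$.
This completes the proof of (ii).

\subsection{The size of the cloud}
From (\ref{LS}), we have $dQ/d\mu=4\langle u^3,L^{-1}u\rangle=2M$. By
(\ref{vir}), $2\bar R^2=\mu-Q/4M$. Differentiating and recalling that
$M\propto N$, we obtain
\begin{equation}
2\frac{d\ln\bar R}{d\ln N}=\frac{M^2}{4U\dot M}+\frac{Q}{8U}>0 .
\label{resp}
\end{equation}
Relations (\ref{slope}) and (\ref{vir}) give
\begin{align*}
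U\mu^2\dot M&\geq\Big(K+\frac34Q\Big)\Big(\frac4{15}K+\frac{159}{40}Q\Big)\\
&\geq\frac1{15}\Big(2K+\frac74Q\Big)^2=\frac{\mu^2M^2}{15},
\end{align*}
as is seen by comparing coefficients. Also $Q<4U/3$. Therefore (\ref{resp}) is
less than $15/4+1/6<4$, which proves (\ref{size}).

For $k=0$, inequality (\ref{st1}) reads $\langle f,L^{-1}f\rangle\geq K+Q/2$.
Together with (\ref{fLf}) and (\ref{vir}), it gives
\[
\mu^2\dot M\geq\frac52\mu M+3K .
\]
This proves the second bound in (\ref{size0}). Now (\ref{resp}) is less than
\[
\frac{\mu M}{10U}+\frac{Q}{8U}=\frac15+\frac{3Q}{20U}<\frac25 ,
\]
which proves the first one. The theorem is proved.

\section{Discussion}
Let us compare the theorem with Ref.~\onlinecite{tom}. There, the correction to
the wave function becomes as large as the function itself within a half-width
$\Delta p\simeq6.5\cdot10^{-4}$ of $p\approx5.557$. According to (\ref{size0}),
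the radius $\bar R$ of the ground state changes over this interval by less than
$0.012\%$. According to (\ref{size}), that of any other spherically symmetric
state changes by less than $0.12\%$. A variation of the trap frequency is covered
as well, since in oscillator units the solution depends only on $N\sqrt\omega$.

Bounds (\ref{size0}) also show that $\mu/p^2$ and $\bar R/p$ are strictly
decreasing functions of $p$ for the ground state. As $p\to\infty$, the rescaled
energy converges to the Thomas--Fermi one, and the rescaled density converges in
$L^2$ (Theorem~2.2 of Ref.~\onlinecite{lsy}). With (\ref{vir}), this gives the
limits $1$ and $\sqrt{3/7}$. Thus both quantities approach their Thomas--Fermi
values monotonically from above, and the constants in (\ref{size0}) are optimal.
We do not claim that the constants in (\ref{slope}) and (\ref{size}) are optimal.

Where do the zeros of the determinant in Ref.~\onlinecite{tom} come from? Inside
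the cloud, the potential $r^2+3\eta^2-\mu$ of the operator $L$ is close to
$2(p^2-r^2)$. In that work this expression was continued to all $r$. But outside
the cloud the true potential grows as $r^2$, whereas the continued one tends to
$-\infty$. The matrix studied there is
\begin{equation}
\mathcal M_n(p)=\begin{pmatrix}A_n-2p^2&d(p)\\ d(p)^T&0\end{pmatrix}.
\end{equation}
Here $A_n$ is the matrix of $A=d^2/dr^2+2r^2$ on the first $n$ odd oscillator
functions, and $d(p)$ is a real vector which depends continuously on $p$.

\begin{proposition}
For any $0<p_1<p_2$, the number of zeros of $\det\mathcal M_n(p)$ in $[p_1,p_2]$
tends to infinity as $n\to\infty$.
\end{proposition}

\begin{proof}
Up to sign, $A$ is the Hamiltonian of an inverted oscillator. A linear canonical
transformation, which preserves parity, turns it into a multiple of the generator
of dilations. So its spectrum on odd functions is the whole real axis. As for any
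quadratic Hamiltonian, finite combinations of oscillator functions form a core.
Hence, for any $j$, there is a $j$-dimensional space of such odd combinations on
which
\[
\|(A-p_1^2-p_2^2)\phi\|<(p_2^2-p_1^2)\|\phi\|,\qquad\phi\neq0 .
\]
For large $n$ the same inequality holds for $A_n$, because a projection does not
increase the norm. Then $A_n$ has at least $j$ eigenvalues in $(2p_1^2,2p_2^2)$.

By Cauchy interlacing, the number of negative eigenvalues of $\mathcal M_n(p)$
equals that of $A_n-2p^2$ or exceeds it by one. So it grows by at least $j-1$
between $p_1$ and $p_2$. The matrix $A_n$ is tridiagonal with nonzero
off-diagonal elements, so its eigenvalues are simple. Therefore the kernel of
$\mathcal M_n(p)$ has dimension at most two, and the number of negative
eigenvalues changes by at most two at each zero of the determinant. There are
thus at least $(j-1)/2$ zeros.
\end{proof}

So these zeros do not converge to a discrete set. They are the continuous
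spectrum of an inverted oscillator, seen through a finite basis.

Reference~\onlinecite{tom} also questioned the proof in Ref.~\onlinecite{lsy}
that the ground state has no nodes, on the ground that $|\Psi|$ has a kink at a
node and does not solve the GP equation. In fact this remark is consistent with
the proof. If a minimizer $\Psi$ had a node, $|\Psi|$ would have the same energy
and would also be a minimizer. It would then solve the equation and be smooth,
which the kink forbids.

Finally, we note the limits of the result. For $k=0$ the operator $L$ is
positive on all functions, since $-\triangle+r^2+\eta^2-\mu\geq0$. For $k\geq1$
the theorem concerns spherically symmetric perturbations only. It does not assert
dynamical stability, and it does not exclude bifurcations that break the
symmetry. Such bifurcations were found numerically for the one-node state
\cite{wang}. By the theorem, an infinitesimal stationary deformation of any shell
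state at fixed $N$, other than a change of phase, must be nonspherical.

\section{Conclusion}
We have classified the spherically symmetric stationary states of a repulsive
Bose gas in a spherical harmonic trap within the GP theory. For each number of
nodes there is a single analytic branch. It is parametrized equally well by the
chemical potential and by the number of atoms, and it has no critical points. The
size of the cloud grows with the number of atoms at a logarithmic rate bounded by
a universal constant. Hence the critical regions proposed in
Ref.~\onlinecite{tom} are absent both for the ground state and for every state
with spherical nodes. It would be of interest to find the optimal constant in
(\ref{size}) and to locate the nonspherical bifurcations rigorously.

\end{document}
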